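\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[A ball that is not Runge in any larger domain]{A short construction of an embedded ball that is not Runge in any larger domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forn\ae ss and Wold found embeddings of $\B^3$ in $\C^3$, arbitrarily close to the identity, whose images are Runge in no larger domain. We derive their theorem from one explicit rational map and Baire's theorem. A supplementary construction gives the same result in every dimension $n\geq 2$.
\end{abstract}

\maketitle

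\section{Introduction}

Let $\mathcal S$ be the class of injective holomorphic maps $f$ from the unit ball $\B^n$ to $\C^n$, normalized by $f(0)=0$ and $f'(0)=\id$. A family $(f_t)_{t\geq 0}$ is called a Loewner chain if $e^{-t}f_t\in\mathcal S$ for all $t$ and the domains $f_t(\B^n)$ increase with $t$. The initial maps $f_0$ of such chains form a subclass $\mathcal S^1\subseteq\mathcal S$.

For $n=1$ the two classes are equal. The corresponding problem in several variables (see \cite{ABW}) was settled negatively for $n=3$ by Forn\ae ss and Wold \cite{FW}, by means of the theorem below. Domains are connected but need not be pseudoconvex, and $G\subset\Omega$ is \emph{Runge} in $\Omega$ if $\mathcal O(\Omega)$ is dense in $\mathcal O(G)$ for locally uniform convergence.

\begin{theorem}[Forn\ae ss--Wold]\label{main}
Given $\epsilon>0$, one can find $\phi:\overline{\B}^3\to\C^3$, continuous, injective, and holomorphic on $\B^3$, with the following properties:
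\begin{itemize}
\item[(i)] $\|\phi-\id\|_{\overline{\B}^3}<\epsilon$;
\item[(ii)] the only domain $\Omega\supset\phi(\B^3)$ in which $\phi(\B^3)$ is Runge is $\phi(\B^3)$ itself.
\end{itemize}
\end{theorem}

Sections 2--4 contain a short and complete proof. Apart from basic facts about holomorphic maps, it uses only the theorems of Brouwer and Baire. Section 5, which is not needed for that proof, extends Theorem \ref{main} to all $n\geq 2$. We do not know of an earlier treatment of the case $n=2$; compare the discussion in \cite{BG}.

As in \cite{FW}, there is a consequence for Loewner chains. Compose $\phi$ with an affine map to get $f\in\mathcal S$; this preserves (ii). If $f=f_0$ for a Loewner chain $(f_t)$, then $f_0(\B^n)$ is Runge in $f_1(\B^n)$ by Docquier and Grauert \cite[Satz 17--19]{DG}, so these domains are equal. Then $f_0^{-1}\circ f_1$ is a self-map of the ball fixing $0$ with derivative $e\cdot\id$, against the Schwarz lemma. Thus:

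\begin{theorem}
The inclusion $\mathcal S^1\subset\mathcal S$ is strict for every $n\geq 2$.
\end{theorem}

\section{Preliminaries}

Wermer \cite{W1,W2} obtained a non-Runge image of a polydisk from the map
\begin{equation}\label{wermer}
W(z_1,z_2,z_3)=(z_1,\ z_1z_2^2+2z_2z_3,\ z_1z_2+z_3).
\end{equation}
Gaussier and Joi\c ta \cite{GJ} applied it to an ellipsoid, and found arbitrarily small disks obstructing Runge approximation near one boundary point of the image. Forn\ae ss and Wold call such a point W-degenerate. They create one by a map close to the identity, obtained from $W$ by scalings and two exponential cut-off functions, with four parameters chosen in succession. They then treat a dense sequence of boundary points by induction, using jet interpolation and a decreasing sequence of auxiliary domains to keep the compositions defined.

We keep their plan of placing small Wermer-type disks all along the boundary, but we ask for only \emph{one} small disk at a time. This is an open condition, and it can be met by maps that are injective and holomorphic beyond the closed ball. Such maps can be composed without any interpolation.

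Write $\B=\B^n$, and let $B_r(a)$ be the open ball with centre $a$ and radius $r$. Let $\mathcal A$ be the Banach space of continuous maps $\overline\B\to\C^n$ that are holomorphic on $\B$, with the supremum norm. Let $\mathcal E\subset\mathcal A$ consist of the maps with an injective holomorphic extension to a neighbourhood of $\overline\B$.

\begin{definition}\label{def}
Let $\Delta$ be the unit disk, let $\gamma$ be a holomorphic map from a neighbourhood of $\overline\Delta$ to $\C^n$, and put $D=\gamma(\overline\Delta)$, $bD=\gamma(b\Delta)$. We call $D$ a \emph{Wermer disk} for $f\in\mathcal A$ if $bD\subset f(\B)$ and $D\not\subset f(\overline\B)$.
\end{definition}

The next two facts are standard, and are also used in \cite{FW}.

\begin{lemma}\label{disk}
Let $D$ be a Wermer disk for an injective map $f\in\mathcal A$. Then
\begin{itemize}
\item[(i)] $f(\B)$ is not Runge in any domain $\Omega\supset f(\B)\cup D$, and
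\item[(ii)] $D$ is a Wermer disk for every $g\in\mathcal A$ sufficiently close to $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Being injective, $f$ maps $\B$ biholomorphically onto an open set.

(i) Otherwise there are holomorphic maps $F_j:\Omega\to\C^n$ converging to $f^{-1}$ uniformly on $bD$. By the maximum principle, $F_j\circ\gamma$ converges uniformly on $\overline\Delta$ to a map $\beta$, holomorphic on $\Delta$. On $b\Delta$ we have $\|\beta\|<1$ and $f\circ\beta=\gamma$. By the maximum principle again, both relations hold on $\overline\Delta$. So $D\subset f(\B)$, a contradiction.

(ii) Choose $r>0$ such that $\overline{B_r(a)}\subset f(\B)$ for all $a\in bD$, and such that some point of $D$ has distance more than $r$ from $f(\overline\B)$. If $\|g-f\|<r$, that point is not in $g(\overline\B)$. Moreover, for $a\in bD$ the map
$$
w\mapsto a+(f-g)(f^{-1}(w))
$$
sends $\overline{B_r(a)}$ into itself. It has a fixed point $w$ by Brouwer's theorem, and then $a=g(f^{-1}(w))\in g(\B)$.
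\end{proof}

\section{A rational form of the Wermer map}

Up to an affine change of coordinates, the map below is $W(z_1,z_2/(2z_3),z_3)$. The factor $1/(2z_3)$ is already behind the construction in \cite{FW}, where it is approximated by entire functions. We keep the pole and put it just outside the ball.

\begin{prop}\label{local}
Let $p\in b\B^3$ and $\eta>0$. Some $\psi\in\mathcal E$ with $\|\psi-\id\|<\eta$ has a Wermer disk contained in $B_\eta(p)$.
\end{prop}

\begin{proof}
Choose unitary coordinates $(x,y,z)$ with $p=(0,0,-1)$. For $0<\delta<1/2$ set
\begin{equation}\label{psi}
\psi(x,y,z)=(x,\ y-sy,\ z-2st),\qquad t=z+1+\delta^2,\quad s=\frac{9\delta^2xy}{t^2}.
\end{equation}
This map is holomorphic on the half space $H=\{\mathrm{Re}\,t>0\}\supset\overline\B$.

\smallskip
\emph{The map is injective on $H$.} If $(u,v,w)=\psi(x,y,z)$, then $w+1+\delta^2=(1-2s)t$, and so
$$
(w+1+\delta^2)^2+36\delta^2uv=(1-2s)^2t^2+4s(1-s)t^2=t^2 .
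$$
Since $\mathrm{Re}\,t>0$, the point $(u,v,w)$ determines $t$, hence $z$, hence $s=(z-w)/(2t)$. It also determines $x=u$. Finally, $y=st^2/(9\delta^2x)$ if $x\neq0$, and $y=v$ if $x=0$.

\smallskip
\emph{The map is close to the identity.} On $\overline\B$ we have $|t|\geq 1-|z|+\delta^2\geq\delta^2$ and $|x|^2+|y|^2\leq 1-|z|^2\leq 2|t|$. Thus $|xy|\leq|t|$ and $|y|\leq\sqrt{2|t|}$, which gives
$$
|st|\leq 9\delta^2,\qquad |sy|\leq 9\delta^2\sqrt{2/|t|}\leq 9\sqrt2\,\delta .
$$

\smallskip
\emph{The map has a Wermer disk.} The points $(\delta e^{i\theta},\delta e^{-i\theta},-1+2\delta^2)$, $\theta\in\mathbb R$, have squared norm $1-2\delta^2+4\delta^4<1$. At these points $t=3\delta^2$ and $s=1$, so $\psi$ maps them onto the boundary of the disk
$$
D=\{(x,0,-1-4\delta^2):|x|\leq\delta\}.
$$
The map $\psi$ preserves $x$ and is the identity where $x=0$. As the centre of $D$ is not in $\overline\B$, it is therefore not in $\psi(\overline\B)$ either.

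\smallskip
For small $\delta$ we have $\|\psi-\id\|<\eta$ and $D\subset B_\eta(p)$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\mathcal X$ be the closure of $\mathcal E$ in $\mathcal A$, a complete metric space containing $\id$. Fix a countable dense set $P\subset b\B$. For $p\in P$ and integers $k\geq1$ put
\begin{align*}
U_k&=\{f\in\mathcal X: f(a)\neq f(b)\text{ for all }a,b\in\overline\B\text{ with }\|a-b\|\geq 1/k\},\\
V_{p,k}&=\{f\in\mathcal X: f\text{ has a Wermer disk contained in }B_{1/k}(f(p))\}.
\end{align*}
Each $U_k$ is open in $\mathcal X$ by compactness, and dense because it contains $\mathcal E$.

Each $V_{p,k}$ has dense interior in $\mathcal X$. Indeed, let $f\in\mathcal E$ be injective and holomorphic on an open set $N\supset\overline\B$. Take $\psi$ and its disk $D$ from Proposition \ref{local}, with $\eta$ so small that $\psi(\overline\B)\cup D\subset N$. Then $g=f\circ\psi$ lies in $\mathcal E$, and $f(D)$ is a Wermer disk for $g$. As $\eta\to0$, the map $g$ tends to $f$ in $\mathcal A$ and $f(D)$ shrinks to $f(p)$. So $f(D)\subset B_{1/k}(g(p))$ for small $\eta$, and then $g$ is an interior point of $V_{p,k}$ by Lemma \ref{disk}(ii).

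By Baire's theorem, some $\phi\in\mathcal X$ with $\|\phi-\id\|<\epsilon$ belongs to all the sets $U_k$ and $V_{p,k}$. It is injective on $\overline\B$, since it lies in every $U_k$. Let $\Omega$ be a domain strictly containing $\phi(\B)$. Being connected, $\Omega$ meets the boundary of $\phi(\B)$, which is $\phi(b\B)$. Hence $\Omega\supset B_{1/k}(\phi(p))$ for some $p\in P$ and some $k$. This ball contains a Wermer disk for $\phi$, so $\phi(\B)$ is not Runge in $\Omega$, by Lemma \ref{disk}(i). \hfill$\square$

\section{Other dimensions}

\begin{theorem}\label{alln}
Theorem \ref{main} holds with $3$ replaced by any $n\geq2$.
\end{theorem}

For $n>3$ it is enough to let the map \eqref{psi} leave the additional coordinates unchanged. For $n=2$ we use \emph{Wermer annuli}, defined by taking $\Delta$ to be an annulus $\{r_1<|\zeta|<r_2\}$, $0<r_1<r_2<\infty$, in Definition \ref{def}. Lemma \ref{disk} and Section 4 apply to them word for word, so Theorem \ref{alln} follows from the proposition below. The use of maps that preserve the family of hyperbolas $xy=\mathrm{const}$ is suggested by Wermer's example in two variables \cite{W3}.

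\begin{prop}
Let $p\in b\B^2$ and $\eta>0$. Some $\psi\in\mathcal E$ with $\|\psi-\id\|<\eta$ has a Wermer annulus contained in $B_\eta(p)$.
\end{prop}

\begin{proof}
We may assume that $p=(1,0)$. Let $C=\{(x,\bar x):|x|^2=1/2\}\subset b\B$. For $a<1$ close to $1$, the automorphism
$$
m(x,y)=\Big(\frac{x+a}{1+ax},\ \frac{\sqrt{1-a^2}\,y}{1+ax}\Big)
$$
of the ball maps $C$ into $B_\eta(p)$, and both $m$ and $m^{-1}$ belong to $\mathcal E$. After conjugation by $m$, it therefore suffices to find maps $\psi_\delta\in\mathcal E$ with Wermer annuli $A_\delta$ such that $\psi_\delta\to\id$ and $A_\delta\to C$ as $\delta\to0$. Below, $\delta>0$ is small and all implied constants are absolute.

We work on the ball $N=\{|x|^2+|y|^2<1+\delta^3/2\}$, where $\sigma=2xy$ ranges over the disk $|\sigma|<1+\delta^3/2$. Set
$$
\lambda=\frac{8\delta^3}{1+\delta^3-\sigma},\qquad h(\sigma)=c-\frac{8\delta^3}{e^\lambda-1},
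$$
with the constant $c$ chosen so that $h(0)=0$. We have $\mathrm{Re}(1/\lambda)>1/16$, that is,
\begin{equation}\label{lambda}
|\lambda|^2<16\,\mathrm{Re}\,\lambda .
\end{equation}
The closure of the disk \eqref{lambda} meets $2\pi i\mathbb Z$ only at $0$, so $\kappa(\lambda)=1/\lambda-1/(e^\lambda-1)$ is bounded on that disk. Hence
$$
h(\sigma)-\sigma=8\delta^3\big(\kappa(\lambda(\sigma))-\kappa(\lambda(0))\big)=O(\delta^3),
$$
and $h(\sigma)/\sigma=1+O(\delta^3)$ by the Schwarz lemma. Define
$$
(u,v)=\psi_\delta(x,y)=\Big(xe^{i\delta\lambda},\ ye^{-i\delta\lambda}\,\frac{h(\sigma)}{\sigma}\Big).
$$
Then $\psi_\delta=\id+O(\delta)$ on $N$, and $2uv=h(\sigma)$.

Where $\mathrm{Re}\,\lambda>1/2$ we have $\sigma=1+O(\delta^3)$, so $(|x|-|y|)^2=|x|^2+|y|^2-|\sigma|=O(\delta^3)$, and so $2|x|^2=1+O(\delta^{3/2})$. Consequently
\begin{equation}\label{sheets}
\log(\sqrt2\,|u|)=-\delta\,\mathrm{Im}\,\lambda+O(\delta^{3/2})\qquad\text{if }\mathrm{Re}\,\lambda>1/2 .
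\end{equation}

Suppose that two points of $N$ have the same image. They give the same value of $h$, so their values $\lambda,\lambda'$ differ by an element of $2\pi i\mathbb Z$. If $\lambda\neq\lambda'$, one of them has modulus at least $\pi$, and by \eqref{lambda} their common real part exceeds $\pi^2/16>1/2$. Then \eqref{sheets} gives $\mathrm{Im}(\lambda-\lambda')=O(\delta^{1/2})$, which is impossible for small $\delta$. So the two points lie on one level set of $\sigma$. There $\psi_\delta$ agrees with an invertible linear map, and the points coincide. Thus $\psi_\delta\in\mathcal E$.

Finally, the values $\lambda_\pm=4\pm\pi i$ correspond to $\sigma_\pm=1+\delta^3(1-8/\lambda_\pm)$. As $\mathrm{Re}(8/\lambda_\pm)=32/(16+\pi^2)>1$, we have $|\sigma_+|=|\sigma_-|<1$ for small $\delta$. Put $r=\sqrt{|\sigma_\pm|/2}$ and $b=h(\sigma_+)=h(\sigma_-)$; both $2r^2$ and $b$ are $1+O(\delta^3)$. The two circles $\{2xy=\sigma_\pm,\ |x|=|y|=r\}$ lie in $\B$, and $\psi_\delta$ maps them onto the boundary of the annulus
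$$
A_\delta=\{(u,b/(2u)): re^{-\pi\delta}\leq|u|\leq re^{\pi\delta}\},
$$
which tends to $C$. A preimage in $N$ of the point $(r,b/(2r))\in A_\delta$ would satisfy $e^\lambda=-e^4$, so $\mathrm{Re}\,\lambda=4$ and $|\mathrm{Im}\,\lambda|\geq\pi$. This contradicts \eqref{sheets}, because $\log(\sqrt2\,r)=O(\delta^3)$. So $A_\delta$ is a Wermer annulus for $\psi_\delta$.
\end{proof}

\end{document}
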